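\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\w}{\omega}
\newcommand{\Cantor}{2^\w}
\newcommand{\NN}{\w^\w}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\NON}{NON}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
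\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Non-meager images of uncountable sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35, 03E17. Secondary: 54D20, 54A35.}
\keywords{Non-meager set, continuous image, Borel image, Miller forcing, Hurewicz space, strong measure zero, Luzin set.}

\begin{document}

\begin{abstract}
We prove that it is consistent with $\non(\cM)=\w_1$ that every set of reals of size at most $\w_1$ is a continuous image of a subset of any given uncountable set of reals. In this model every uncountable set of reals has a subset with a non-meager continuous image, and thus has a non-meager Borel image. This solves a problem of Bartoszy\'nski and Shelah. The proof combines the Miller forcing with posets satisfying a variant of the property $(\dagger)$. We also show that posets with $(\dagger)$ alone cannot produce such a model from a model of CH.
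\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}[\cite{BJBorel,PR}]
Let $\cJ$ be a proper $\sigma$-ideal on a Polish space $P$, containing all singletons. A set $X\sub\Cantor$ belongs to $\NON(\cJ)$ if $f[X]\in\cJ$ for every Borel map $f\colon X\to P$.
\end{defn}

These classes were studied by Bartoszy\'nski--Judah~\cite{BJBorel} and Pawlikowski--Rec\l aw~\cite{PR}, who attached a class of small sets to each cardinal of Cicho\'n's diagram. The least size of a set outside $\NON(\cJ)$ is $\non(\cJ)$, the least size of a set outside $\cJ$. As with strong measure zero sets, a basic question is whether ZFC provides an uncountable member of the class.

For two of the classical ideals the answer is known to be negative. In a model of Miller~\cite{Mil79}, every uncountable set of reals has a subset with an unbounded continuous image in $\NN$. In a model of Bartoszy\'nski and Shelah~\cite{BS}, every uncountable set of reals has a continuous image outside the ideal $\cN$ of null sets.

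The ideal $\cM$ of meager sets behaves differently. By a result of Just--Miller--Scheepers--Szeptycki~\cite{JMSS} (see also \cite[Theorem~1]{BS}), there is in ZFC an uncountable set all of whose continuous images are meager. The argument does not apply to subsets of that set, and Bartoszy\'nski and Shelah left the following problem open.

\begin{prob}[{\cite[Section~2]{BS}}]\label{prb:BS}
Is there, in ZFC, an uncountable set of reals $X$ such that every continuous image of every subset of $X$ is meager?
\end{prob}

Any uncountable member of $\NON(\cM)$ would be such a set. A negative solution therefore requires a model of $\non(\cM)=\w_1$, which rules out the Laver reals used in~\cite{BS}. To our knowledge, neither Problem~\ref{prb:BS} nor its version for $\NON(\cM)$ has been solved before. We solve both by proving the following.

\begin{thm}\label{thm:main}
It is consistent that $\non(\cM)=\w_1$, $\fc=\w_2$, and for every uncountable $X\sub\Cantor$ and every $Y\sub\Cantor$ of size at most $\w_1$ there is a continuous map from a subset of $X$ onto $Y$.
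\end{thm}

\begin{cor}\label{cor:main}
In the model of Theorem~\ref{thm:main}, every uncountable set $X\sub\Cantor$ has a subset with a non-meager continuous image in $\Cantor$, and all members of $\NON(\cM)$ are countable. More generally, all members of $\NON(\cJ)$ are countable if and only if $\non(\cJ)=\w_1$.
\end{cor}

By the ZFC example mentioned above, the passage to a subset cannot be avoided for continuous maps.

Our approach is related to the work of Haberl, Szewczak and Zdomskyy~\cite{HSZ} on universally meager sets. Their main tool is the property $(\dagger)$ of Repov\v s and Zdomskyy~\cite{RZ}. It allows a generic filter to meet dense subsets of $\bbP\cap M$ which do not belong to the countable model $M$, and in~\cite{HSZ} these dense sets are obtained from a comeager set witnessing the smallness of a set of reals. Here a similar connection runs in the other direction. We build a poset from a small set of reals, and use the smallness to show that comeagerly many external dense sets are met. We call the resulting property $(\ddagger)$. Some change in $(\dagger)$ is necessary: in the Miller model, and in the other models of~\cite{HSZ} obtained by $(\dagger)$ posets, a set as in Problem~\ref{prb:BS} does exist (Proposition~\ref{prop:dagger}).

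Call a set $Z\sub\Cantor$ \emph{slim} if it has strong measure zero and all its finite powers are Hurewicz. The proof of Theorem~\ref{thm:main} rests on three facts.

\begin{itemize}
\item If $Z$ is slim, then the poset adding a generic $G_\delta$ subset of $Z$ has $(\ddagger)$. If some Borel image of $X$ meets $Z$ in an uncountable set, then this poset gives a subset of $X$ an unbounded continuous image.
\item Under CH, a strong measure zero set with no unbounded Borel image is contained in a slim set.
\item A Cohen real followed by a Miller real maps every unbounded set continuously onto $\Cantor$. The Miller step is taken from \cite[Section~5]{HSZ}.
\end{itemize}

The last two facts give an arbitrary uncountable set a Borel image to which the first one applies. A second use of the third fact then gives a continuous surjection. All posets involved preserve non-meager sets.

For Borel maps the Miller forcing can be omitted, and we obtain a different model. Recall that a \emph{Luzin set} is an uncountable subset of $\Cantor$ all of whose meager subsets are countable.

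\begin{thm}\label{thm:luzin}
It is consistent that every uncountable set $X\sub\Cantor$ has a subset which can be mapped onto a Luzin set by a Borel map.
\end{thm}

\section{Properties $(\dagger)$ and $(\ddagger)$}

Throughout, $M$ denotes a countable elementary submodel of $H(\theta)$ for a sufficiently large $\theta$, containing the poset $\bbP$ under consideration. Smaller conditions are stronger. A map $\varphi\colon\bbP\cap M\to\bbP\cap M$ is \emph{regressive} if $\varphi(p)\le p$ for all $p$. Such a map need not belong to $M$.

\begin{defn}[\cite{RZ}]
A poset $\bbP$ has property $(\dagger)$ if, given $M$, a condition $p\in\bbP\cap M$ and regressive maps $\varphi_i$ for $i\in\w$, some $(M,\bbP)$-generic condition $q\le p$ forces that the generic filter has infinite intersection with the range of each $\varphi_i$.
\end{defn}

The Miller forcing $\bbM$ has $(\dagger)$ by \cite[Lemma~2.5]{RZ}.

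For $s\in2^{<\w}$ let $[s]$ be the set of all its extensions in $\Cantor$. Given a $\bbP$-name $\dot O\in M$ for a dense open subset of $\Cantor$ and $y\in\Cantor$, put
\[
D(M,\dot O,y):=\{\,p\in\bbP\cap M: p\forces [y\uhr l]\sub\dot O\text{ for some }l\in\w\,\}.
\]
If $y$ is Cohen over $M$, then this set is dense in $\bbP\cap M$. Indeed, for $p\in\bbP\cap M$ the union of all $[t]$ such that some extension of $p$ forces $[t]\sub\dot O$ is a dense open set coded in $M$. It contains $y$, and the corresponding extension of $p$ can be found in $M$. Thus $(\dagger)$ makes $D(M,\dot O,y)$ predense below some condition, for \emph{every} $y$ which is Cohen over $M$. In our variant we allow a meager set of exceptional $y$, which may depend on objects outside $M$, and we do not pass to a stronger condition.

\begin{defn}
A poset $\bbP$ has property $(\ddagger)$ if it is ccc and, for all $M$ and $\dot O$ as above, the set $D(M,\dot O,y)$ is predense in $\bbP$ for comeagerly many $y\in\Cantor$.
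\end{defn}

Countable posets and the poset $\bbC_{\w_1}$ adding $\w_1$ Cohen reals have $(\ddagger)$, because for them every dense subset of $\bbP\cap M$ is predense in $\bbP$.

If $\bbP$ is ccc, then for each $t$ there is a maximal antichain contained in $M$ whose elements decide whether $[t]\sub\dot O$. Hence $D(M,\dot O,y)$ is predense if and only if $\forces y\in\dot O$. So a ccc poset has $(\ddagger)$ if and only if
\begin{equation}\label{eq:good}
\{\,y\in\Cantor:\ \forces y\in\dot O\,\}\text{ is comeager}
\end{equation}
for every name $\dot O$ for a dense open set. In this form $(\ddagger)$ is one of the preservation properties of Judah and Shelah, see \cite{JS90} and \cite[Chapter~6]{BJ}, and the next two lemmas are essentially known.

\begin{lem}\label{lem:pres}
Posets with $(\dagger)$ or $(\ddagger)$ preserve non-meager subsets of $\Cantor$. Posets with $(\ddagger)$ preserve Luzin sets.
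\end{lem}

\begin{proof}
Suppose that $\bbP$ has $(\dagger)$, $Y$ is non-meager, $p\in\bbP$, and $\dot O_i$, $i\in\w$, are names for dense open sets. Take $M$ containing $p$ and these names, and $y\in Y$ Cohen over $M$. Choose regressive maps $\varphi_i$ with values in $D(M,\dot O_i,y)$. The condition $q\le p$ given by $(\dagger)$ forces $y\in Y\cap\bigcap_i\dot O_i$.

If $\bbP$ has $(\ddagger)$, then by \eqref{eq:good}, for every meager set $H$ of the extension, $H\cap V$ is contained in a set which is meager in the ground model $V$. Since $\w_1$ is preserved, both assertions follow.
\end{proof}

\begin{lem}\label{lem:fs}
If $\la\bbP_\alpha,\dot\bbQ_\alpha:\alpha<\delta\ra$ is a finite support iteration of posets with $(\ddagger)$, then $\bbP_\delta$ has $(\ddagger)$.
\end{lem}

\begin{proof}
The poset $\bbP_\delta$ is ccc, and we check \eqref{eq:good} by induction on $\delta$.

If $\delta=\alpha+1$, there are $\bbP_\alpha$-names $\dot O_i$ for dense open sets such that, in $V^{\bbP_\alpha}$, every element of $\bigcap_i\dot O_i$ is forced by $\dot\bbQ_\alpha$ to lie in $\dot O$. Apply the inductive hypothesis to these names. If $\delta$ has uncountable cofinality, then $\{t:[t]\sub\dot O\}$ has a $\bbP_\alpha$-name for some $\alpha<\delta$, and the inductive hypothesis applies again.

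Finally, let $\la\alpha_n:n\in\w\ra$ be increasing and cofinal in $\delta$. Let $\dot O_n$ be a $\bbP_{\alpha_n}$-name for the union of all $[t]$ such that some $r\in\bbP_\delta$, with $r\uhr\alpha_n$ in the generic filter, forces $[t]\sub\dot O$. Then $\dot O_n$ is forced to be dense and open. Comeagerly many $y$ satisfy $\forces y\in\dot O_n$ for all $n$. Fix such $y$ and any $p\in\bbP_\delta$, say $p\in\bbP_{\alpha_n}$. There are $t\sub y$, a condition $r$ forcing $[t]\sub\dot O$, and $p'\in\bbP_{\alpha_n}$ below both $p$ and $r\uhr\alpha_n$. Thus $p$ is compatible with $r$. It follows that $\forces y\in\dot O$.
\end{proof}

For countable supports we use the following theorem.

\begin{thm}[Raghavan~\cite{Rag}]\label{thm:rag}
Let $\la\bbP_\alpha,\dot\bbQ_\alpha:\alpha<\delta\ra$ be a countable support iteration of proper posets, where $\delta$ is a limit ordinal. If each $\bbP_\alpha$, $\alpha<\delta$, forces that $\Cantor\cap V$ is non-meager, then so does $\bbP_\delta$.
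\end{thm}

\section{Property $(\ddagger)$ and slim sets}

A subset of $\NN$ is \emph{bounded} if it has an upper bound with respect to eventual dominance $\le^*$. A space $T$ is \emph{Hurewicz} if from any sequence $\la\cU_n:n\in\w\ra$ of open covers of $T$ one can select finite families $\mathcal F_n\sub\cU_n$ such that each point of $T$ lies in $\bigcup\mathcal F_n$ for almost all $n$. This property is inherited by relative $F_\sigma$ subsets and by continuous images. We need two classical characterizations.

\begin{lem}[{\cite{Hur}, \cite[Theorem~5.7]{JMSS}}]\label{lem:hur}
For $T\sub(\Cantor)^k$ the following are equivalent.
\begin{enumerate}
\item $T$ is Hurewicz.
\item Every continuous image of $T$ in $\NN$ is bounded.
\item For every $G_\delta$ set $G\supseteq T$ there is a $\sigma$-compact set $S$ with $T\sub S\sub G$.
\end{enumerate}
\end{lem}

An \emph{$l$-cell} in $(\Cantor)^k$ is a set $\prod_{i<k}[s_i]$ with all $s_i\in2^l$. A set $T\sub(\Cantor)^k$ has \emph{strong measure zero} (is \emph{SMZ}) if for every sequence $\la l_n:n\in\w\ra$ there are $l_n$-cells $B_n$ covering $T$. By splitting $\w$ into infinitely many infinite sets, one can then arrange that each point of $T$ lies in infinitely many $B_n$.

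The following is a case of a theorem of Scheepers~\cite{Sch}.

\begin{lem}\label{lem:powers}
All finite powers of a slim set are SMZ.
\end{lem}

\begin{proof}
Let $Z$ be slim, assume that $Z^k$ is SMZ, and fix $\la l_n:n\in\w\ra$. Partition $\w$ into infinite sets $A_m$, and for each $m$ cover $Z$ by $l_n$-cells $B_n$, $n\in A_m$. Choose nonempty finite sets $F_m\sub A_m$ such that each point of $Z$ lies in $\bigcup_{n\in F_m}B_n$ for almost all $m$. Next choose $(\max_{n\in F_m}l_n)$-cells $C_m\sub(\Cantor)^k$ such that each point of $Z^k$ lies in infinitely many of them. For $n\in F_m$ the set $B_n\times C_m$ is contained in an $l_n$-cell, and these sets cover $Z^{k+1}$.
\end{proof}

For $W\sub(\Cantor)^k\times\Cantor$ write $W_z:=\{y:\la z,y\ra\in W\}$. The next lemma is a version for open relations of the fact that Hurewicz SMZ sets are meager-additive~\cite{NSW}. The first half of its proof is the argument of Galvin, Mycielski and Solovay.

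\begin{lem}\label{lem:tube}
Let $T\sub(\Cantor)^k$ be Hurewicz and SMZ. If $W\sub(\Cantor)^k\times\Cantor$ is open and $W_z$ is dense for all $z\in T$, then $R:=\{y:T\times\{y\}\sub W\}$ is comeager.
\end{lem}

\begin{proof}
We first show that $R$ is dense. The set of all $z$ for which $W_z$ is dense is $G_\delta$, so it has compact subsets $K_0\sub K_1\sub\dotsb$ covering $T$. Fix $s_0\in2^{<\w}$ and put $l_0:=|s_0|$. By compactness, choose recursively $l_{n+1}>l_n$ such that for every $s\in2^{l_n}$ and every $l_{n+1}$-cell $B$ meeting $K_n$ there is $t\in2^{l_{n+1}}$ with $s\sub t$ and $B\times[t]\sub W$. Take $l_{n+1}$-cells $B_n$ such that each point of $T$ lies in infinitely many of them. Now choose $s_{n+1}\in2^{l_{n+1}}$ extending $s_n$, with $B_n\times[s_{n+1}]\sub W$ whenever $B_n$ meets $K_n$. Each point of $T$ lies in some $B_n\cap K_n$, and hence $\bigcup_ns_n\in R\cap[s_0]$.

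Let $\la y_n:n\in\w\ra$ list a countable dense subset of $R$, with every element repeated infinitely often. The set of all $z$ with $\{y_n:n\in\w\}\sub W_z$ is a $G_\delta$ superset of $T$, so it has compact subsets $L_0\sub L_1\sub\dotsb$ covering $T$. By compactness there are open sets $O_n\ni y_n$ with $L_n\times O_n\sub W$. Then $\bigcap_m\bigcup_{n\ge m}O_n$ is a dense $G_\delta$ subset of $R$.
\end{proof}

Under CH there is an uncountable slim set. Indeed, Bartoszy\'nski and Tsaban \cite[Theorem~10 and Corollary~14]{BT} constructed a set of size $\fb$ all of whose finite powers are Hurewicz, and which is SMZ if $\fb=\w_1$. We also need slim sets containing a prescribed set $X$. We have no information about the powers of $X$, so we enlarge $X$ until the offending $G_\delta$ sets no longer contain its powers.

\begin{lem}[CH]\label{lem:envelope}
If $X\sub\Cantor$ is SMZ and every Borel image of $X$ in $\NN$ is bounded, then $X$ is contained in a slim set.
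\end{lem}

\begin{proof}
Let $T$ be the union of $X$ and a countable set. Then $T$ also satisfies both assumptions. We claim that for any $\sigma$-compact sets $A_n\supseteq T$, $n\in\w$, there is a $\sigma$-compact set $S$ with
\begin{equation}\label{eq:between}
T\sub S\sub\bigcap_nA_n.
\end{equation}
Write $A_n$ as an increasing union of compact sets $K_{n,m}$. The map sending $x\in T$ to $\la\min\{m:x\in K_{n,m}\}:n\in\w\ra$ is Borel, so its range is bounded by some $g$. Let $S$ be the union of the compact sets $\bigcap_nK_{n,g'(n)}$ over all finite modifications $g'$ of $g$. This proves the claim.

Let $\{\la k_\alpha,G_\alpha\ra:\alpha<\w_1\}$ list all pairs $\la k,G\ra$ such that $k\ge1$ and $G$ is a $G_\delta$ subset of $(\Cantor)^k$, and let $\NN=\{g_\alpha:\alpha<\w_1\}$. We construct a decreasing sequence of $\sigma$-compact sets $S_\alpha$ and finite sets $E_\alpha$ such that
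\[
X\cup\bigcup_{\beta\le\alpha}E_\beta\sub S_\alpha .
\]
At stage $\alpha$, the set $T_\alpha:=X\cup\bigcup_{\beta<\alpha}E_\beta$ is contained in every $S_\beta$, $\beta<\alpha$. Since it is SMZ, it is also contained in a set $O_\alpha=\bigcup_nB_n$, where $B_n$ is a $g_\alpha(n)$-cell. By \eqref{eq:between} there is a $\sigma$-compact set $S_\alpha$ with
\[
T_\alpha\sub S_\alpha\sub O_\alpha\cap\bigcap_{\beta<\alpha}S_\beta .
\]
If $S_\alpha^{k_\alpha}\sub G_\alpha$, put $E_\alpha:=\emptyset$. Otherwise let $E_\alpha$ be the set of coordinates of some point of $S_\alpha^{k_\alpha}\sm G_\alpha$.

The set $Z:=X\cup\bigcup_{\alpha<\w_1}E_\alpha$ is contained in every $S_\alpha$, hence in every $O_\alpha$, so it is SMZ. If $Z^{k_\alpha}\sub G_\alpha$, then the first case occurred at stage $\alpha$, and $Z^{k_\alpha}\sub S_\alpha^{k_\alpha}\sub G_\alpha$. By Lemma~\ref{lem:hur}, all finite powers of $Z$ are Hurewicz.
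\end{proof}

The following poset is a variant of Miller's forcing for a generic $G_\delta$ set~\cite{Mil79}.

\begin{defn}
For $Z\sub\Cantor$, the poset $\bbQ(Z)$ consists of all pairs $p=\la U^p,h^p\ra$ such that
\begin{enumerate}
\item $U^p=\la U^p_n:n\in\w\ra$ is a sequence of clopen subsets of $\Cantor$, almost all of them empty;
\item $h^p$ is a finite partial function from $Z$ to $\w\cup\{\infty\}$;
\item if $h^p(z)=n\in\w$, then $z\notin U^p_n$.
\end{enumerate}
We put $q\le p$ if $h^q\supseteq h^p$ and $U^q_n\supseteq U^p_n$ for all $n$.
\end{defn}

There are only countably many possible sequences $U^p$, and two conditions with the same first coordinate are compatible whenever their second coordinates are compatible functions. By the $\Delta$-system lemma, $\bbQ(Z)$ is ccc.

Let $\dot U_n$ name the union of the sets $U^p_n$ over all $p$ in the generic filter. If $h^p(z)=n\in\w$, then $p\forces z\notin\dot U_n$. If $h^p(z)=\infty$, then $p\forces z\in\bigcap_n\dot U_n$, because for any $q\le p$ and $n$ we may add to $U^q_n$ a clopen neighborhood of $z$ missing the other points of $\dom h^q$.

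\begin{thm}\label{thm:ddagger}
If $Z$ is slim, then $\bbQ(Z)$ has $(\ddagger)$.
\end{thm}

\begin{proof}
Fix $M$ and $\dot O$, and write $D_y:=D(M,\dot O,y)$. For $p\in\bbQ(Z)\cap M$ and $\nu\in\w^k$, where $k\in\w$, let $T(p,\nu)$ be the set of all injective tuples $z\in Z^k$ such that
\[
z_i\notin U^p_{\nu(i)}\cup\dom h^p\quad\text{for all }i<k .
\]
Let $W(p,\nu)$ be the set of all $\la z,y\ra\in(\Cantor)^k\times\Cantor$ for which there is $d\in D_y$ with
\begin{equation}\label{eq:W}
d\le p\quad\text{and}\quad z_i\notin U^d_{\nu(i)}\ \text{ for all }i<k .
\end{equation}
The set $W(p,\nu)$ is open, since the sets $U^d_n$ are clopen and $\{y:d\in D_y\}$ is open for each $d$.

We claim that $W(p,\nu)_z$ is dense for every $z\in T(p,\nu)$. The pair
\[
p^z:=\la U^p,\ h^p\cup\{\la z_i,\nu(i)\ra:i<k\}\ra
\]
is a condition below $p$. Fix $s\in2^{<\w}$. In $M$ there is a maximal antichain below $p$ each of whose elements forces $[t]\sub\dot O$ for some $t\supseteq s$. It is countable, and hence a subset of $M$. One of its elements $d$ is compatible with $p^z$, and so it satisfies \eqref{eq:W}. For the corresponding $t$ we have $[t]\sub W(p,\nu)_z$, which proves the claim.

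The set $T(p,\nu)$ is relatively open in $Z^k$. Thus it is Hurewicz, and it is SMZ by Lemma~\ref{lem:powers}. By Lemma~\ref{lem:tube} (or directly by the claim, if $k=0$), the set
\[
R(p,\nu):=\{\,y:T(p,\nu)\times\{y\}\sub W(p,\nu)\,\}
\]
is comeager. There are countably many pairs $\la p,\nu\ra$, so it suffices to show that $D_y$ is predense whenever $y$ belongs to all these sets.

Let $r\in\bbQ(Z)$. Then $p:=\la U^r,h^r\uhr M\ra$ belongs to $M$. Let $z_0,\dots,z_{k-1}$ list the points of $\dom h^r\sm M$ at which $h^r$ is finite, and put $\nu(i):=h^r(z_i)$. Then $z\in T(p,\nu)$, so some $d\in D_y$ satisfies \eqref{eq:W}. Since $\dom h^d\sub M$ and $h^d\supseteq h^r\uhr M$, the union $h^d\cup h^r$ is a function. By \eqref{eq:W}, the pair $\la U^d,h^d\cup h^r\ra$ is a condition, and it extends both $d$ and $r$.
\end{proof}

The next proof follows Miller's argument that a generic $G_\delta$ set is not $F_\sigma$. What matters for us is that $f$ is only assumed to be Borel, while the conclusion concerns the original topology of $X$.

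\begin{lem}\label{lem:kill}
Let $X,Z\sub\Cantor$, and let $f\colon X\to\Cantor$ be a Borel map such that $f[X]\cap Z$ is uncountable. Then $\bbQ(Z)$ forces that some subset of $X$ has an unbounded continuous image in $\NN$.
\end{lem}

\begin{proof}
Let $\dot B$ name the set $f^{-1}[\bigcap_n\dot U_n]$, which is relatively Borel in $X$. We show that it is not relatively $F_\sigma$. Suppose that
\[
p\forces\dot B=X\cap\bigcup_{i\in\w}\dot C_i,
\]
where the $\dot C_i$ are names for closed subsets of $\Cantor$. Take $M$ containing $p$ and these names, and pick $x\in X$ such that $z:=f(x)\in Z\sm M$.

Since $z\notin\dom h^p$, we can extend $p$ by assigning the value $\infty$ to $z$, which forces $x\in\dot B$. So there are $r\le p$ and $i\in\w$ such that $h^r(z)=\infty$ and $r\forces x\in\dot C_i$. Choose $n$ with $U^r_n=\emptyset$, and let $r'$ be obtained from $r$ by changing the value at $z$ to $n$. Then $r'$ is a condition below $p$ forcing $x\notin\dot B$, and hence $x\notin\dot C_i$. Thus some extension of $r'$ forces $[s]\cap\dot C_i=\emptyset$ for some $s\sub x$. There is a maximal antichain contained in $M$ whose elements decide this statement, so it is forced by some $d\in M$ compatible with $r'$. Take a common extension of $d$ and $r'$, and change its value at $z$ back to $\infty$. As $z\notin\dom h^d$, the result extends both $d$ and $r$. This is impossible, since $d\forces x\notin\dot C_i$.

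Work in the extension. If all relative $G_\delta$ subsets of $X$ were relatively $F_\sigma$, then the relative $F_\sigma$ sets would form a $\sigma$-algebra, and $B$ would be one of them. So there is a $G_\delta$ set $G\sub\Cantor$ such that $X\cap G$ is not relatively $F_\sigma$ in $X$. In particular, no $\sigma$-compact set lies between $X\cap G$ and $G$. By Lemma~\ref{lem:hur}, the set $X\cap G$ has an unbounded continuous image.
\end{proof}

\section{Continuous images in Cohen and Miller extensions}

We present the Cohen forcing $\bbC$ as the poset of finite partial functions from $\w^{<\w}$ to $2^{<\w}\sm\{\emptyset\}$. The generic function $c$ determines a continuous map $F_c\colon\NN\to\Cantor$ by
\[
F_c(y):=c(y\uhr1)\cat c(y\uhr2)\cat c(y\uhr3)\cat\dotsb .
\]
The idea that one Cohen real turns unbounded sets into non-meager ones goes back to Cicho\'n and Pawlikowski~\cite{CP}.

\begin{lem}\label{lem:cohen}
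For every meager set $H\sub\Cantor$ in $V[c]$, the set $F_c^{-1}[H]\cap V$ is bounded by a function from $V$. In particular, if $Y\sub\NN$ is unbounded in $V$, then $F_c[Y]$ is non-meager in $V[c]$.
\end{lem}

\begin{proof}
Let $\dot N_i$, $i\in\w$, be names for nowhere dense sets whose interpretations cover $H$. The set $F_c^{-1}[H]\cap V$ is covered by the countably many sets
\[
Y_{q,i}:=\{\,y\in\NN\cap V:q\forces F_{\dot c}(y)\in\dot N_i\,\},\qquad q\in\bbC,\ i\in\w,
\]
so it suffices to show in $V$ that each of them is bounded.

If $Y_{q,i}$ is unbounded, then there is $s\in\w^{<\w}$ such that $s\cat j$ has an extension in $Y_{q,i}$ for infinitely many $j$. Extend $q$ to a condition defined on all initial segments of $s$, and let $\sigma$ be the concatenation of its values at $s\uhr1,\dots,s\uhr|s|$. Extend it further to a condition $r$ forcing $[\sigma\cat\tau]\cap\dot N_i=\emptyset$ for some nonempty $\tau$. Choose $j$ and $y\in Y_{q,i}$ with $s\cat j\sub y$ and $s\cat j\notin\dom r$. Then $r\cup\{\la s\cat j,\tau\ra\}$ forces $F_{\dot c}(y)\notin\dot N_i$, a contradiction.
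\end{proof}

The following result of Haberl, Szewczak and Zdomskyy develops an argument of Judah and Shelah~\cite{JS94}.

\begin{lem}[{\cite[Lemma~5.2]{HSZ}}]\label{lem:miller}
Let $Y\sub\Cantor$ be non-meager in $V$, let $m$ be an (increasing) Miller real over $V$, and let $a$ be its range. Then in $V[m]$ every $w\in2^a$ agrees with some $y\in Y$ at all but finitely many points of $a$.
\end{lem}

\begin{cor}\label{cor:onto}
If $Y\sub\NN$ is unbounded, then $\bbC*\dot\bbM$ forces that there is a continuous map from $Y$ onto $\Cantor$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:cohen}, the set $Y':=F_c[Y]$ is non-meager in $V[c]$. In $V[c][m]$, partition the range of $m$ into infinite sets $a_j$, $j\in\w$. It suffices to find $j$ such that $y\mapsto y\uhr a_j$ maps $Y'$ onto $2^{a_j}$. If there is none, pick $w_j\in2^{a_j}$ outside the image for each $j$. Then every $y\in Y'$ differs from $\bigcup_jw_j$ somewhere in each $a_j$, contrary to Lemma~\ref{lem:miller}.
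\end{proof}

\section{Uncountable sets in two models of $\non(\cM)=\w_1$}

We now prove the results stated in the Introduction. We use the following standard facts about countable support iterations of proper posets, and finite support iterations of ccc posets, over a model of GCH (see \cite{BJ,She}). If the length is $\w_2$ and all iterands are forced to have size at most $\w_1$, then cardinals are preserved, CH holds in the intermediate models, and every set of reals of size at most $\w_1$ in the final model belongs to an intermediate model. Moreover, the usual bookkeeping allows us to consider each such set at cofinally many stages.

\begin{prop}[CH]\label{prop:block}
Let $X\sub\Cantor$ be uncountable. There is an iteration of six proper posets of size at most $\w_1$, each having $(\dagger)$ or $(\ddagger)$, which forces that some subset of $X$ can be mapped continuously onto the Cantor space of the extension.
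\end{prop}

\begin{proof}
We describe the successive models $V=V_0\sub V_1\sub\dots\sub V_6$, all of which satisfy CH. Note that a continuous or Borel map defined on a fixed set of reals remains continuous or Borel on that set in any larger model.

Let $V_1$ be the extension by $\bbC_{\w_1}$. Then $X$ is SMZ in $V_1$. Indeed, any sequence $\la l_n:n\in\w\ra$ is added by countably many coordinates, and a later Cohen generic element of $\prod_n2^{l_n}$ gives $l_n$-cells covering $X$.

The next two steps produce a model $V_3$ containing a slim set $Z$ and a Borel map $f\colon X\to\Cantor$ such that $f[X]\cap Z$ is uncountable.

\emph{Case 1: in $V_1$, all Borel images of $X$ in $\NN$ are bounded.} Force twice with the trivial poset, so that $V_3=V_1$. Let $Z\supseteq X$ be given by Lemma~\ref{lem:envelope}, and let $f$ be the identity.

\emph{Case 2: in $V_1$, some Borel image of $X$ in $\NN$ is unbounded.} Let $V_3$ be the extension of $V_1$ by $\bbC*\dot\bbM$. By Corollary~\ref{cor:onto}, in $V_3$ there is a Borel map $f$ from $X$ onto $\Cantor$. Let $Z$ be any uncountable slim set of $V_3$.

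In both cases let $V_4$ be the extension of $V_3$ by $\bbQ(Z)$, which has $(\ddagger)$ by Theorem~\ref{thm:ddagger}. By Lemma~\ref{lem:kill}, in $V_4$ some $X_0\sub X$ has an unbounded continuous image. Let $V_6$ be the extension of $V_4$ by $\bbC*\dot\bbM$. By Corollary~\ref{cor:onto}, in $V_6$ the set $X_0$ can be mapped continuously onto $\Cantor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Over a model $V$ of GCH, define a countable support iteration of length $\w_2$, divided into consecutive blocks of length six. At the beginning of each block the bookkeeping provides an uncountable set of reals, and the block is the iteration given for this set by Proposition~\ref{prop:block}. Let $G$ be generic. New reals are added cofinally often, so $\fc=\w_2$ in $V[G]$.

By induction on $\alpha\le\w_2$, the poset $\bbP_\alpha$ forces that $\Cantor\cap V$ is non-meager. At successor steps this follows from Lemma~\ref{lem:pres}, and at limit steps from Theorem~\ref{thm:rag}. Hence $\non(\cM)=\w_1$ in $V[G]$.

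In $V[G]$, let $X\sub\Cantor$ be uncountable and let $Y\sub\Cantor$ have size at most $\w_1$. We may assume that $|X|=\w_1$. Take $\alpha<\w_2$ with $X,Y\in V[G_\alpha]$, and a block devoted to $X$ which starts after $\alpha$ and ends at stage $\beta$. There are $X_0\sub X$ and a continuous map $F$ from $X_0$ onto $\Cantor\cap V[G_\beta]$. The restriction of $F$ to $F^{-1}[Y]$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\non(\cJ)>\w_1$, then every set of size $\w_1$ is in $\NON(\cJ)$. Suppose that $Y\sub P$ has size $\w_1$ and $Y\notin\cJ$, and let $X\sub\Cantor$ be uncountable. The Polish space $P$ is a continuous image of $\NN$, which embeds into $\Cantor$. Thus $Y$ is a continuous image of a subset of $\Cantor$ of size $\w_1$, and hence of a subset of $X$. This map extends continuously to a $G_\delta$ set, and then to a Borel map $f\colon\Cantor\to P$. Since $f[X]\supseteq Y$, we have $X\notin\NON(\cJ)$. As $\non(\cM)=\w_1$, all of this applies to $\cJ=\cM$.
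\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:luzin}]
Over a model of GCH we use a finite support iteration of length $\w_2$, divided into blocks of length three. The block devoted to an uncountable set $X$ starts with $\bbC_{\w_1}$. If all Borel images of $X$ in $\NN$ are then bounded, we force with $\bbQ(Z)$ for a slim set $Z\supseteq X$ given by Lemma~\ref{lem:envelope}. Otherwise we force with the trivial poset. By Lemma~\ref{lem:kill}, in either case some subset of $X$ now has an unbounded Borel image $Y'\sub\NN$.

Using CH, write $\NN=\{g_\alpha:\alpha<\w_1\}$ and pick $y_\alpha\in Y'$ such that $y_\alpha\not\le^*g_\beta$ for all $\beta\le\alpha$. The set $Y:=\{y_\alpha:\alpha<\w_1\}$ is unbounded, and its bounded subsets are countable. The last poset of the block is $\bbC$. By Lemma~\ref{lem:cohen}, the set $F_c[Y]$ is non-meager and meets every meager set in a countable set. So it is a Luzin set, and it is a Borel image of a subset of $X$.

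All iterands have $(\ddagger)$. By Lemmas~\ref{lem:fs} and~\ref{lem:pres}, applied to the rest of the iteration, $F_c[Y]$ is a Luzin set in the final model. Every uncountable subset of $\Cantor$ in that model contains a set to which some block was devoted.
\end{proof}

\section{Comments and open questions}

\subsection*{On property $(\dagger)$}

A family of sets is an \emph{$\w$-cover} of $X$ if each finite subset of $X$ is contained in one of its members. A set $X\sub\Cantor$ is a \emph{Borel-cover $\gamma$-set} if from any countable Borel $\w$-covers $\cU_n$, $n\in\w$, one can choose $B_n\in\cU_n$ so that each point of $X$ lies in almost all $B_n$. Under CH there are uncountable Borel-cover $\gamma$-sets, see \cite{Bre,ST}. The proof below adapts the argument of Repov\v s and Zdomskyy~\cite{RZ} that $(\dagger)$ preserves $\gamma$-spaces.

\begin{prop}\label{prop:dagger}
Let $X$ be a Borel-cover $\gamma$-set and let $\bbP$ have $(\dagger)$. Then $\bbP$ forces that all subsets of $X$ are Hurewicz, and that all their continuous images in $\Cantor$ are meager.
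\end{prop}

\begin{proof}
Let $\la\dot O_n:n\in\w\ra$ name a decreasing sequence of open sets, and let $p\in\bbP$. By Lemma~\ref{lem:hur}, for the first assertion it suffices to find an extension of $p$ forcing that some $\sigma$-compact set lies between $X\cap\bigcap_n\dot O_n$ and $\bigcap_n\dot O_n$.

Take $M$ containing $p$ and these names, and enumerate $\bbP\cap M$ injectively as $\{p_n:n\in\w\}$. For $q\in\bbP\cap M$ let $N_n(q)$ be the closed set of all $x$ such that no $r\le q$ in $M$ forces $[x\uhr l]\sub\dot O_n$ for any $l$. Let $\cU_n$ consist of all sets $C\cup N_n(q)$, where $C$ is clopen, $q\le p_n$ is in $M$, and $q\forces C\sub\dot O_n$. This is an $\w$-cover. Indeed, given finitely many points, start with $q=p_n$ and $C=\emptyset$ and consider the points in turn. If the current point is not in $N_n(q)$, strengthen $q$ in $M$ so that a neighborhood of this point can be added to $C$. The set $N_n(q)$ only grows in this process.

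Choose $C_n\cup N_n(q_n)\in\cU_n$ such that each point of $X$ lies in almost all of these sets. Apply $(\dagger)$ below $p$ to the regressive map $p_n\mapsto q_n$, and let $G$ be a generic filter containing the resulting condition. Then $I:=\{n:q_n\in G\}$ is infinite. For $n\in I$ we have $C_n\sub O_n$, and $O_n\cap N_n(q_n)=\emptyset$ because $G$ is generic over $M$. Therefore
\[
X\cap\bigcap_nO_n\ \sub\ \bigcup_{l}\bigcap_{n\in I\sm l}C_n\ \sub\ \bigcap_nO_n .
\]

For the second assertion, let $Y\sub\Cantor$ be a continuous image of a subset of $X$. All subsets of $Y$ are Hurewicz, so $Y$ contains no copy of $\NN$, and hence misses a countable dense set $E$. A $\sigma$-compact set between $Y$ and $\Cantor\sm E$ is meager.
\end{proof}

Countable support iterations preserve $(\dagger)$ by \cite[Theorem~2.5]{HSZ}. Hence a set as in Problem~\ref{prb:BS} exists after any such iteration over a model of CH, and in particular in the Miller model. It also follows that $(\ddagger)$ does not imply $(\dagger)$ under CH. An uncountable Borel-cover $\gamma$-set is SMZ and has only bounded Borel images, so it is contained in a slim set $Z$. By Lemma~\ref{lem:kill} and Proposition~\ref{prop:dagger}, the poset $\bbQ(Z)$ fails to have $(\dagger)$.

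\subsection*{Luzin sets, measure, and the size of the continuum}

Theorems~\ref{thm:main} and~\ref{thm:luzin} need different models. Every continuous image $Y$ of a Luzin set has a countable subset all of whose neighborhoods are co-countable in $Y$. This fails for a strictly $\le^*$-increasing $\w_1$-sequence in $\NN$, whose proper initial segments are relatively $G_\delta$. So there is no Luzin set in the model of Theorem~\ref{thm:main}.

\begin{prob}
Can the Borel maps in Theorem~\ref{thm:luzin} be replaced by continuous ones?
\end{prob}

Both iterations add Cohen reals cofinally often, so in both models every set of size $\w_1$ belongs to $\NON(\cN)$.

\begin{prob}
Is it consistent that all members of $\NON(\cM)\cup\NON(\cN)$ are countable?
\end{prob}

Our use of Lemma~\ref{lem:envelope} requires CH in the intermediate models, even with finite supports.

\begin{prob}
Is it consistent with $\fc>\w_2$ that all members of $\NON(\cM)$ are countable?
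\end{prob}

\end{document}
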